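# Nuclear and absolutely summing Carleson embeddings and composition operators on Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $1\le p,q,r<\infty$ we determine, up to constants, the nuclear norm and the $r$-summing norm of the Carleson embedding $H^p\to L^q(\mu)$. This characterises the nuclear composition operators on every $H^p$ and the absolutely summing composition operators on $H^1$. It also settles both questions for weighted composition operators $H^p\to H^q$.

## 1. Introduction

Let $1\le p,q,r<\infty$ and let $\mu$ be a finite positive Borel measure on the closed unit disc. Let $J_\mu:H^p\to L^q(\mu)$ be the inclusion, initially defined on polynomials. We write $\nu$ for the nuclear norm and $\pi_r$ for the $r$-summing norm [DJT], with value $\infty$ outside the respective class.

Nuclear and $r$-summing operators are completely continuous, and $z^n\to0$ weakly in $H^p$. So either property forces $\mu(\mathbb T)=0$, and we assume that $\mu$ is carried by the open disc $\mathbb D$.

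### Previous results

Nuclear and summing composition operators were first studied by Shapiro and Taylor [ST] in 1973. They characterised the $r$-summing ones for $r=p=q\ge2$. Domenig [Do] showed that their condition is not necessary for $p<2$.

Lefèvre and Rodríguez-Piazza [LR] characterised $r$-summing embeddings for $p=q>1$ and all $r$. They also obtained results in some special cases with $q\ne p$. For $p=q=1$ they give a necessary condition and a different sufficient condition. For Bergman spaces, the summing problem with arbitrary $p,q,r$ was recently solved by Fan, He, Wang and Zeng [FHWZ], who first completed Garling's classification [Ga] of summing diagonal maps $\ell^p\to\ell^q$.

For nuclearity, the case $p=q=2$ is contained in Luecking's Schatten class theorem [Lu]. The paper [LLQR] determines the symbols for which *some* weight gives a nuclear weighted composition operator on $H^p$. I know of no earlier characterisation of nuclear composition operators on $H^p$ for $1<p<\infty$, $p\ne2$.

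### Results

Let $m$ be normalised arc length on $\mathbb T$. The letters $I,J,K$ denote half-open dyadic arcs, including $\mathbb T$, and $|I|=m(I)$. The boxes
$$R_I=\{t\xi:\ \xi\in I,\ |I|/2<1-t\le |I|\}$$
partition $\mathbb D$. Put
$$d_I=\mu(R_I)^{1/q}|I|^{-1/p},\qquad u=p'\in(1,\infty].$$
For $0<a,b\le\infty$, the dyadic tent space $T^a_b$ is defined by
$$\|x\|_{a,b}=\Big\|\Big(\sum_I\big(|x_I|\,|I|^{-1/a}\big)^b1_I\Big)^{1/b}\Big\|_{L^a(m)}\quad(a<\infty),$$
$$\|x\|_{\infty,b}=\sup_K\Big(\frac1{|K|}\sum_{I\subseteq K}|x_I|^b|I|\Big)^{1/b},$$
with suprema in place of sums when $b=\infty$. Thus $T^a_a=\ell^a$, whose norm we write $\|x\|_a$. All implicit constants depend only on the exponents.

**Theorem 1.** We have $\nu(J_\mu)\approx\|d\|_{a,b}$, where
$$a=b=1\quad\text{if } q<p;\qquad \frac1a=\frac1u+\frac1q,\quad \frac1b=\min\Big(1,\frac12+\frac1q\Big)\quad\text{if }p\le q.$$

For a nonnegative sequence $w$ with sum $M<\infty$, define
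$$w_I^*=\sum_{J\supseteq I}\frac{|I|}{|J|}\,w_J,\qquad \mathcal E(w)=\sum_{w_I>0}w_I\log\frac{eM}{w_I^*}.$$
Note that $w_I^*\le M$. Put $\mathcal E(w)=\infty$ if $M=\infty$.

**Theorem 2.** Let $s=\min(q,\max(r,2))$. In the *exceptional case* $r<q=u<2$,
$$\pi_r(J_\mu)\approx\mathcal E(d^q)^{1/q}.$$
In every other case $\pi_r(J_\mu)\approx\|d\|_{a,b}$, with the following exponents.

| Row | Range | $1/a$ | $b$ |
|---|---|---|---|
| 1 | $p\le2,\ q\le2$ | $1/u+1/q-1/2$ | $q$ |
| 2 | $p\le2<q,\ r\le u$ | $1/u$ | $s$ |
| 3 | $p\le2<q,\ r>u$ | $(1-\eta)/r+\eta/u$ | $s$ |
| 4 | $p>2,\ r>u$ | $1/\min(q,r)$ | $\min(q,r)$ |
| 5 | $p>2,\ r\le u$ | $1/\min(q,u)$ | $\min(q,2)$ |

In row 3, $\eta\in[0,1)$ is defined by $1/s=(1-\eta)/r+\eta/2$.

**Theorem 3.** Let $\varphi:\mathbb D\to\mathbb D$ be analytic and $0\ne\psi\in H^q$. Put $Cf=\psi\cdot(f\circ\varphi)$ and $\mu(E)=\int_{\{\varphi\in E\}}|\psi|^q\,dm$. Then $C:H^p\to H^q$ can be nuclear or $r$-summing only if $|\varphi|<1$ a.e. on $\mathbb T$. In that case $\pi_r(C)=\pi_r(J_\mu)$ and $\nu(C)\approx\nu(J_\mu)$.

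Taking $p=q$ and $\psi=1$ gives the following.

**Corollary 4.** Let $|\varphi|<1$ a.e. on $\mathbb T$, let $C_\varphi f=f\circ\varphi$, and let $\mu=m\circ\varphi^{-1}$.

(a) For $1\le p\le2$, $C_\varphi$ is nuclear on $H^p$ if and only if $\sum_I(\mu(R_I)/|I|)^{1/p}<\infty$. By [Lu], this means exactly that $C_\varphi$ is in the Schatten class $\mathcal S_{2/p}(H^2)$.

(b) For $2<p<\infty$, $C_\varphi$ is nuclear on $H^p$ if and only if
$$\int_{\mathbb T}\Big(\sum_{I\ni\xi}\Big(\frac{\mu(R_I)}{|I|^{p+1}}\Big)^{\frac2{p+2}}\Big)^{\frac{p+2}{2p}}dm(\xi)<\infty .$$

(c) $C_\varphi$ is $r$-summing on $H^1$ for one, equivalently every, $r$ if and only if
$$\int_{\mathbb T}\Big(\sum_{I\ni\xi}\frac{\mu(R_I)}{|I|^{3/2}}\Big)^2dm(\xi)<\infty .$$

For measures, the condition in (b) is strictly weaker than the sum condition in (a). For example, take $\mu(R_I)=|I|^{p+1}(n+1)^{-p}$ when $|I|=2^{-n}$.

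To my knowledge these results are new outside the cases credited above. The proofs treat the old and new cases together.

### Method

We follow the scheme of Haroske, Leopold and Skrzypczak [HLS], who extended Tong's theorem [To] in order to study Sobolev embeddings. One passes to a mixed-norm sequence space, averages over diagonal isometries to isolate the diagonal, and estimates its norm by trace duality. Sign averaging was also used in [LR] on a single annulus, and in [FHWZ].

Two difficulties arise here. The relevant norm is of type $L^p(\ell^2)$ over a tree, so it does not split into blocks. Also, $J_\mu$ is not diagonal in the discretisation. We handle the first difficulty by randomisation (Lemma 5, Sections 5 and 6) and the second by an expansion in shifts along the tree (Proposition 6, Lemma 12).

## 2. Tent spaces

Products and powers of sequences are taken coordinatewise. From the definitions, $\|x\|_\infty\le\|x\|_{a,b}$, unit vectors have norm one, $\|x\|_{a,b}$ is nonincreasing in $b$, and $\||x|^t\|_{a/t,b/t}=\|x\|_{a,b}^t$.

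We use two published theorems, both also stated in [HV, Propositions 2.5 and 2.6].

**(T1) Duality** [Ve, Theorem 4 and Remark 5]. For $1\le a,b\le\infty$,
$$\|x\|_{a,b}\approx\sup\Big\{\sum|x_Iy_I|:\ \|y\|_{a',b'}\le1\Big\}.$$

**(T2) Factorisation** [CV, Theorem 2.4]. Let $1/a=1/a_0+1/a_1$ and $1/b=1/b_0+1/b_1$, with all exponents in $(0,\infty]$. Then $\|xy\|_{a,b}\lesssim\|x\|_{a_0,b_0}\|y\|_{a_1,b_1}$. Conversely, every nonnegative $z\in T^a_b$ is a product $xy$ of nonnegative sequences with $\|x\|_{a_0,b_0}\|y\|_{a_1,b_1}\lesssim\|z\|_{a,b}$.

We also need two standard facts.

**(T3)** If $0<a<t<\infty$, then $\|x\|_t\lesssim\|x\|_{a,\infty}\le\|x\|_{a,b}$.

Indeed, let $G=\sup_I|x_I||I|^{-1/a}1_I$. The arcs with $2^j<|x_I||I|^{-1/a}\le2^{j+1}$ lie in $\{G>2^j\}$. Group them under their maximal members and use $\sum_{I\subseteq K}|I|^{t/a}\lesssim|K|^{t/a}$. This gives
$$\|x\|_t^t\lesssim\sum_j\big(2^{ja}m(G>2^j)\big)^{t/a}\lesssim\|G\|_{L^a}^t.$$

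**(T4)** If $1\le b<\infty$, $b\le t\le\infty$ and $1/a=1/b-1/t$, then
$$\|x\|_{a,b}\lesssim\sup\{\|xg\|_b:\ g\ge0,\ \|g\|_{t,\infty}\le1\}.$$

This follows from (T1), the factorisation $T^{a'}_{b'}=T^t_\infty\cdot\ell^{b'}$, and Hölder's inequality.

The next lemma changes the inner exponent at will. Its proof is a tree version of systematic sampling.

**Lemma 5.** Let $0<a\le\infty$ and $0<b,c<\infty$, and let $d\ge0$ have finite support $F$. There is a random vector $\theta\in[0,\infty)^F$, taking finitely many values, such that $\mathbb E\theta_I^b=1$ for $I\in F$ and, for every outcome,
$$\|d\theta\|_{a,c}\lesssim\|d\|_{a,b}.$$

*Proof.* By (T2), write $d=hg$ with $h,g\ge0$ supported on $F$, $\|h\|_{a,\infty}\lesssim\|d\|_{a,b}$ and $\|g\|_{\infty,b}\le1$. Put $\beta_I=g_I^b\le1$ and $B_I=\sum_{J\supseteq I}\beta_J$. For $\omega$ uniform on $[0,1)$, let
$$\delta_I=\#\big((B_I-\beta_I,B_I]\cap(\omega+\mathbb Z)\big)\in\{0,1\}.$$
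Then $\mathbb E\delta_I=\beta_I$. For fixed $\xi\in K$, the intervals $(B_I-\beta_I,B_I]$ with $\xi\in I\subseteq K$ are disjoint and consecutive. Hence
$$\sum_{\xi\in I\subseteq K}\delta_I\le1+\sum_{\xi\in I\subseteq K}\beta_I .$$
Integrating over $K$ gives $\sum_{I\subseteq K}\delta_I|I|\le2|K|$, so $\|\delta\|_{\infty,c}\le2^{1/c}$. Take $\theta=\delta/g$ and apply (T2) to $d\theta=h\delta$. ∎

## 3. Reduction to diagonal operators

For $d\ge0$ with finite support $F$, let $X$ be $T^p_2$ restricted to the coordinates in $F$. Let $D_d:X\to\ell^q(F)$ be multiplication by $d$. By (T1), the norm of $X^*$ is equivalent to $\|\cdot\|_{u,2}$.

Let $\mathcal D_k(J)$ be the set of arcs $I\subseteq J$ with $|I|=2^{-k}|J|$, and put
$$d^{(k)}_J=2^{-k/p}\Big(\sum_{I\in\mathcal D_k(J)}d_I^q\Big)^{1/q}.$$

**Proposition 6.** Let $\mu$ be carried by finitely many boxes, and let $\alpha$ be $\nu$ or $\pi_r$. Then
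$$\alpha(D_d)\lesssim\alpha(J_\mu)\lesssim\sum_{k\ge0}\alpha(D_{d^{(k)}}).$$

*Proof.* Let $\xi_I$ be the midpoint of $I$, let $\hat I$ be the parent of $I\neq\mathbb T$, and put
$$z_I=(1-|I|)\xi_I,\qquad \phi_I(z)=\frac{z_I-z}{1-\bar z_Iz}.$$
For $z\in R_I\cup\{z_{\hat I}\}$ we have $1-|z|\approx|1-\bar z_Iz|\approx|I|$. So $|\phi_I(z)|\le\rho$ there, for an absolute $\rho<1$. Fix $\tau\in(\rho,1)$. Expand $f=\sum_{n\ge0}f_{I,n}\phi_I^n$ and, with $A$ the normalised area measure, put
$$\omega_I(f)^2=\int_{\{|\phi_I|<\tau\}}|f'|^2dA=\sum_{n\ge1}n\tau^{2n}|f_{I,n}|^2 .$$
It follows that
$$|f_{I,n}|\le\tau^{-n}\omega_I(f)\quad(n\ge1),\qquad |I||f'(z_I)|+|f(z_I)-f(z_{\hat I})|\lesssim\omega_I(f).\tag{1}$$

The discs $\{|\phi_I|<\tau\}$ have bounded overlap. Their points satisfy $1-|z|\approx|I|$ and $|z-\xi|\lesssim|I|$ for all $\xi\in I$. We use two classical facts: the Lusin area function of any fixed aperture maps $H^p$ to $L^p$, and $|g'|^2(1-|z|)\,dA$ is a Carleson measure for $g\in BMOA$. They give
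$$\|(|I|^{1/t}\omega_I(f))\|_{t,2}\lesssim\|f\|_{H^t}\quad(1\le t<\infty),\qquad \|(\omega_I(g))\|_{\infty,2}\lesssim\|g\|_{BMOA}.\tag{2}$$

*Lower bound.* Put $k_I(z)=|I|^{2-1/p}(1-\bar z_Iz)^{-2}$ and $Sx=\sum_{I\in F}x_Ik_I$. Let $g$ be in the unit ball of $H^u$, or of $BMOA$ if $p=1$. By (1), (2) and (T1),
$$\Big|\int g\,\overline{zSx}\,dm\Big|\le\sum_I|x_I|\,|I|^{1/u}\,|I||g'(z_I)|\lesssim\|x\|_{p,2}.$$
By duality, $\|S:X\to H^p\|\lesssim1$. Since $|k_I|\approx|I|^{-1/p}$ on $R_I$, Hölder's inequality shows that
$$(Qh)_I=\frac{d_I}{\mu(R_I)}\int_{R_I}\frac h{k_I}\,d\mu\qquad(I\in F)$$
defines $Q:L^q(\mu)\to\ell^q(F)$ with $\|Q\|\lesssim1$. The matrix $QJ_\mu S$ has diagonal $d$. Hence, for independent random signs $\varepsilon=(\varepsilon_I)$,
$$D_d=\mathbb E\,D_\varepsilon QJ_\mu SD_\varepsilon .$$
Each $D_\varepsilon$ is an isometry, so $\alpha(D_d)\lesssim\alpha(J_\mu)$.

*Upper bound.* Put $\Delta_Jf=f(z_J)-f(z_{\hat J})$, $\Delta_{\mathbb T}f=f(0)$ and $R_J^k=\bigcup_{I\in\mathcal D_k(J)}R_I$. Since $f_{I,0}=f(z_I)=\sum_{J\supseteq I}\Delta_Jf$, we have
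$$J_\mu=\sum_{n\ge1}U_n+\sum_{k\ge0}V_k,\qquad U_nf=\sum_If_{I,n}\phi_I^n1_{R_I},\qquad V_kf=\sum_J(\Delta_Jf)1_{R_J^k}.$$
The operator $U_n$ is the composition of three maps:

- $f\mapsto(|I|^{1/p}f_{I,n})_{I\in F}\in X$, of norm $\lesssim\tau^{-n}$ by (1) and (2);
- $D_d$;
- $x\mapsto\sum_{I\in F}x_I\mu(R_I)^{-1/q}\phi_I^n1_{R_I}$, of norm at most $\rho^n$.

Thus $\sum_n\alpha(U_n)\lesssim\alpha(D_d)$. For fixed $k$ the sets $R_J^k$ are disjoint, and $d_J^{(k)}=\mu(R_J^k)^{1/q}|J|^{-1/p}$. So $V_k$ factors in the same way through $D_{d^{(k)}}$, with outer factors of norm $\lesssim1$. Since $d^{(0)}=d$, summing proves the claim. ∎

## 4. A Tong theorem for tent spaces

In Sections 4–6, $d\ge0$ is any nonzero sequence with finite support $F$, and all vectors are indexed by $F$.

**Proposition 7.** With $a,b$ as in Theorem 1, $\nu(D_d)\approx\|d\|_{a,b}$.

*Proof.* Put $1/a_0=1/u+1/q$ and $1/b_0=1/2+1/q$. If $q<p$, then $a_0<1$. Otherwise $a_0=a$ and $b_0\le b$. Using (T3) in the first case and monotonicity in the second, followed by (T2), we get
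$$\|xy\|_{a,b}\lesssim\|xy\|_{a_0,b_0}\lesssim\|x\|_q\|y\|_{u,2}.$$
By (T1), $\|c\|_{a',b'}\le1$ therefore implies $\|D_c:\ell^q(F)\to X\|\lesssim1$. Hence
$$\Big|\sum c_Id_I\Big|=|\operatorname{tr}(D_cD_d)|\lesssim\nu(D_d),$$
and (T1) gives the lower bound.

For $q<p$, the upper bound $\nu(D_d)\le\|d\|_1$ is immediate. Let $p\le q$. The identity $D_{xy}=\mathbb E\,(\varepsilon y)\otimes(\varepsilon x)$ gives $\nu(D_{xy})\lesssim\|x\|_q\|y\|_{u,2}$. By (T2), $\nu(D_z)\lesssim\|z\|_{a,b_0}$ for every $z\ge0$. This finishes the proof if $b_0=b$.

Otherwise $b=1$. Lemma 5 with $c=b_0$ gives $d=\mathbb E\,d\theta$, and so
$$\nu(D_d)\le\mathbb E\,\nu(D_{d\theta})\lesssim\mathbb E\|d\theta\|_{a,b_0}\lesssim\|d\|_{a,1}.\qquad∎$$

## 5. Summing diagonal operators

Write $N=\pi_r(D_d)$, and $\mathbb MY=(\mathbb EY^r)^{1/r}$ for a random variable $Y\ge0$. Call a nonnegative random vector $\theta$ *admissible* if
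$$\|x\|_q\le\mathbb M\|x\theta\|_2\qquad\text{for all }x.$$

**Lemma 8.** $N\approx\inf\{\mathbb M\|d\theta\|_{u,2}:\ \theta\text{ admissible}\}$.

*Proof.* Pietsch's domination theorem [DJT, 2.12] gives a random $y$ in the unit ball of $X^*$ with $\|dx\|_q\le N\,\mathbb M|\langle x,y\rangle|$ for all $x$. Replace $x$ by $\varepsilon x$, average the $r$-th powers over signs, and apply Khintchine's inequality. This gives $\|dx\|_q\le c_rN\,\mathbb M\|xy\|_2$. So $\theta=c_rN|y|/d$ is admissible, and $\|d\theta\|_{u,2}\lesssim N$.

Conversely, for admissible $\theta$, Khintchine's inequality gives $\|dx\|_q^r\lesssim\mathbb E|\langle x,\varepsilon d\theta\rangle|^r$. Summing over a finite family of vectors $x$ yields $N\lesssim\mathbb M\|d\theta\|_{u,2}$. ∎

**General upper bounds.** Coordinate functionals on $X$ have norm one, so $\pi_t(D_d:X\to\ell^t)\le\|d\|_t$. Also, $\theta\equiv1$ is admissible when $q=2$. Therefore
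$$N\le\|d\|_{\min(q,r)},\qquad \pi_r(D_y:X\to\ell^2)\lesssim\|y\|_{u,2}.\tag{3}$$

**General lower bounds.** Fix an admissible $\theta$ with $\mathbb M\|d\theta\|_{u,2}\lesssim N$. Testing on unit vectors gives $\mathbb M\theta_I\ge1$. Consequently
$$\|x\|_r\le\mathbb M\|x\theta\|_r,\qquad\|x\|_s\le\mathbb M\|x\theta\|_2 .\tag{4}$$
For $s=q$ the second inequality is admissibility. For $s=r\ge2$ it follows from the first. For $s=2\ge r$ it follows from Minkowski's inequality.

Apply (4) at each point of $\mathbb T$ and use Minkowski's integral inequality to get
$$\|x\|_{t,s}\le\mathbb M\|x\theta\|_{t,2}\qquad(r\le t<\infty).\tag{5}$$
Finally, let $\zeta$ be any random vector, taken independent of $\theta$. By (4) and Fubini's theorem,
$$\mathbb M\|y\zeta\|_2\lesssim\|y\|_{u,2}\ \text{ for all }y\quad\Longrightarrow\quad\mathbb M\|d\zeta\|_s\lesssim N.\tag{6}$$

We also need heavy-tailed variables. They play the role of stable variables in the work of Schwartz and Garling (see [Ga]).

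**Lemma 9.** Let $0<t<q<\sigma<\infty$.

(i) If $Y_j\ge0$ and $\sum_j\mathbb P(Y_j>\lambda)\le\lambda^{-q}$ for all $\lambda>0$, then $\mathbb E\|(Y_j)\|_\sigma^t\lesssim1$.

(ii) If the $\gamma_I$ are independent with $\mathbb P(\gamma_I>\lambda)=\lambda^{-q}$ for $\lambda\ge1$, then $(\mathbb E\|x\gamma\|_\sigma^t)^{1/t}\approx\|x\|_q$.

*Proof.* Truncating at $\lambda$ and applying Markov's inequality,
$$\mathbb P(\|(Y_j)\|_\sigma>\lambda)\le\lambda^{-q}+\lambda^{-\sigma}\int_0^\lambda\sigma v^{\sigma-1-q}\,dv\lesssim\lambda^{-q}.$$
This proves (i) and the upper bound in (ii). If $\|x\|_q=1$, then
$$\mathbb P\big(\max_I|x_I|\gamma_I>1\big)=1-\prod_I(1-|x_I|^q)\ge1-e^{-1},$$
which proves the lower bound. ∎

In particular, if $r<q<2$, a constant multiple of $\gamma$ is admissible, and so
$$N\lesssim\mathbb M\|d\gamma\|_{u,2}.\tag{7}$$

**Proposition 10.** Outside the exceptional case, $N\approx\|d\|_{a,b}$ with $a,b$ as in Theorem 2.

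*Proof.* **Row 1.** Here $s=q$. Let $1/v=1/q-1/2$. By (T2), $d=yh$ with $\|y\|_{u,2}\lesssim\|d\|_{a,q}$ and $\|h\|_v\le1$. Then $\|dx\|_q\le\|yx\|_2$, and (3) gives the upper bound.

Let $1/t=1/2-1/u$. By (T2), every deterministic $g$ with $\|g\|_{t,\infty}\le1$ satisfies the hypothesis of (6). Thus $\|dg\|_q\lesssim N$. Since $1/a=1/q-1/t$, (T4) gives the lower bound.

**Row 2.** If $r\le2$, then $s=2$ and the upper bound follows from (3). If $r>2$, then $2<s=\min(q,r)$. Lemma 5 provides $\theta'$ with $\mathbb E(\theta'_I)^s=1$ and $\|d\theta'\|_{u,2}\lesssim\|d\|_{u,s}$. This vector is admissible, because
$$\mathbb M\|x\theta'\|_2\ge(\mathbb E\|x\theta'\|_s^s)^{1/s}=\|x\|_s\ge\|x\|_q.$$
Lemma 8 gives the upper bound.

If $u<\infty$, the lower bound is (5) with $t=u$. If $u=\infty$, take $t=\max(r,2)\ge s$, fix $K$, and put $g_I=(|I|/|K|)^{1/t}1_{\{I\subseteq K\}}$. Then $\|g\|_{t,\infty}\le1$. By Jensen's inequality, (5) and (T2),
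$$\Big(\frac1{|K|}\sum_{I\subseteq K}d_I^s|I|\Big)^{1/s}\le\|dg\|_{t,s}\le\mathbb M\|dg\theta\|_{t,2}\lesssim N.$$

**Row 3.** Here $2\le u<r$, so $\|y\|_r\le\|y\|_u\le\|y\|_{u,2}$ for all $y$. If $\eta=0$, then $a=b=r\le q$, and (3) and (4) give the result. For $\eta>0$ we use interpolation and Rosenthal's inequality, as [FHWZ] do for $\ell^p$.

Normalise $\|d\|_{a,s}=1$. By (T2), $d=h^{1-\eta}y^\eta$ with $\|h\|_r\lesssim1$ and $\|y\|_{u,2}\lesssim1$. Hölder's inequality gives
$$\|dx\|_q\le\|dx\|_s\le\|hx\|_r^{1-\eta}\|yx\|_2^\eta\le\|hx\|_r+\|yx\|_2.$$
Both $D_h:X\to\ell^r$ and $D_y:X\to\ell^2$ have $r$-summing norm $\lesssim1$ by (3). So $N\lesssim1$.

For the lower bound, let $1/t=1/2-1/u$, $g\ge0$ and $\|g\|_{t,\infty}\le1$. Define $\beta_I\in[0,1]$ by $\beta_I^{1/2-1/r}=g_I$. Let the $\zeta_I$ be independent, equal to $\beta_I^{-1/r}$ with probability $\beta_I$ and to $0$ otherwise. Then
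$$\mathbb E\zeta_I^2=g_I^2,\qquad\mathbb E\zeta_I^r\le1,\qquad\mathbb E\zeta_I^s=g_I^{\eta s}.$$
Rosenthal's inequality [Ro] states that $\mathbb E(\sum Y_I)^\kappa\lesssim(\sum\mathbb EY_I)^\kappa+\sum\mathbb EY_I^\kappa$ for independent $Y_I\ge0$ and $\kappa\ge1$. With $\kappa=r/2$ it gives
$$\mathbb M\|y\zeta\|_2\lesssim\|yg\|_2+\|y\|_r\lesssim\|y\|_{u,2}.$$
Since $s\le r$, (6) yields $\|dg^\eta\|_s\le\mathbb M\|d\zeta\|_s\lesssim N$. Now $g^\eta$ ranges over the nonnegative part of the unit ball of $T^{t/\eta}_\infty$, and $1/s-\eta/t=1/a$. Apply (T4).

**Row 4.** The upper bound is (3). Since $u<2$ and $u<r$, (T3) gives $\|y\|_2+\|y\|_r\lesssim\|y\|_{u,2}$. Admissibility and (4) then give $\|d\|_q+\|d\|_r\lesssim N$.

**Row 5.** Here $s=\min(q,2)$. If $q\ge u$, the lower bound is (5) with $t=u$. If $q<u$, it follows from $\|d\|_q\le\mathbb M\|d\theta\|_2$ and (T3).

If $q\ge2$ or $q\le r$, the upper bound follows from (3). There remains the range $r<q<2$, $q\ne u$, where we use (7) and Lemma 9(ii). If $q<u$, then
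$$N\lesssim\mathbb M\|d\gamma\|_{u,2}\le\mathbb M\|d\gamma\|_u\approx\|d\|_q.$$
If $q>u$, we apply the lemma at each point of $\mathbb T$ and obtain
$$N\lesssim(\mathbb E\|d\gamma\|_{u,2}^u)^{1/u}\approx\|d\|_{u,q}.\qquad∎$$

## 6. The exceptional case

For a sequence supported on one generation of arcs, $w^*=w$, and $\mathcal E$ reduces to the logarithmic condition of Schwartz and Garling. The general functional is akin to the criterion for double stable sums in [CRW].

**Proposition 11.** If $r<q=u<2$, then $N^q\approx\mathcal E(d^q)$.

*Proof.* Put $w=d^q$. By homogeneity assume $\sum w_I=1$, so that
$$\mathcal E:=\mathcal E(w)=1+\sum_{I\in F}w_I\log(1/w_I^*)\ge1.$$
The function $\Phi=\sum_Iw_I|I|^{-1}1_I$ is a probability density, and $|I|\Phi\ge w_I^*$ on $I$.

*Upper bound.* Put $c_I=(w_I/|I|)^{1/q}$ and
$$Y^q=\|d\gamma\|_{q,2}^q=\int\Big(\sum_{I\ni\xi}c_I^2\gamma_I^2\Big)^{q/2}dm(\xi).$$
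For $\lambda\ge1$, the event $\Omega_\lambda=\{d_I\gamma_I\le\lambda\text{ for all }I\}$ has probability at least $1-\lambda^{-q}$. We use the elementary bounds
$$\mathbb E\gamma_I^21_{\{\gamma_I\le t\}}\lesssim t^{2-q},\qquad\mathbb E\gamma_I^q1_{\{t<\gamma_I\le t_1\}}\le q\log_+(t_1/t).$$
Fix $\xi$ with $\Phi(\xi)>0$, and split the inner sum according to whether $c_I\gamma_I\le\Phi(\xi)^{1/q}$. Apply Jensen's inequality to the small terms, and subadditivity of $t\mapsto t^{q/2}$ to the large ones. This gives
$$\mathbb E\,1_{\Omega_\lambda}\Big(\sum_{I\ni\xi}c_I^2\gamma_I^2\Big)^{q/2}\lesssim\Phi(\xi)+\sum_{I\ni\xi}\frac{w_I}{|I|}\log_+\frac{\lambda^q}{|I|\Phi(\xi)}.$$
Integrating, $\mathbb E1_{\Omega_\lambda}Y^q\lesssim\mathcal E+\log\lambda$. Hence
$$\mathbb P(Y>\lambda\mathcal E^{1/q})\lesssim\lambda^{-q}(1+\log\lambda).$$
As $r<q$, (7) gives $N\lesssim\mathbb MY\lesssim\mathcal E^{1/q}$.

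*Lower bound.* We use a test vector modelled on LePage's series for stable laws. Let $\xi_1,\xi_2,\dots$ be independent points with density $\Phi$. For $I\in F$ put
$$Z_{I,j}=\frac{1_I(\xi_j)}{|I|\Phi(\xi_j)},\qquad\zeta_I^q=\sup_j\frac{Z_{I,j}}j,\qquad W=\|d\zeta\|_q^q=\sum_Iw_I\zeta_I^q.$$
Then $\mathbb EZ_{I,j}=1$ and $\sum_Iw_IZ_{I,j}=1$. In particular $1\le W\le\#F$.

*Step 1: $\mathbb M(W^{1/q})\lesssim N$.* Let $\|y\|_{q,2}=1$. On $\{\Phi>0\}$ put
$$V=\Phi^{-1/q}\Big(\sum_I|y_I|^2|I|^{-2/q}1_I\Big)^{1/2},\qquad Y_j=j^{-1/q}V(\xi_j).$$
Then $\|y\zeta\|_2\le\|(Y_j)\|_2$. Since $\mathbb EV(\xi_1)^q=1$,
$$\sum_j\mathbb P(Y_j>\lambda)=\sum_j\mathbb P\big(V(\xi_1)^q>j\lambda^q\big)\le\lambda^{-q}.$$
Lemma 9(i) verifies the hypothesis of (6). Since $s=q$, the claim follows.

*Step 2: $4\,\mathbb EW\ge\mathcal E-2$.* We begin with the classical converse $L\log L$ argument. Write $Z=Z_{I,1}$. For $\lambda\ge1$,
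$$\frac{\mathbb EZ1_{\{Z\ge\lambda\}}}{2\lambda}\le\mathbb E\lfloor Z/\lambda\rfloor=\sum_j\mathbb P(Z_{I,j}\ge j\lambda)\le1.$$
By independence and $1-e^{-t}\ge t/2$ on $[0,1]$, we get $\mathbb P(\zeta_I^q\ge\lambda)\ge(4\lambda)^{-1}\mathbb EZ1_{\{Z\ge\lambda\}}$. Integrating in $\lambda$,
$$4\,\mathbb E\zeta_I^q\ge\mathbb EZ\log_+Z\ge\frac1{|I|}\int_I\log\frac1{|I|\Phi}\,dm.$$
Put $\Phi_I=w_I^*/|I|=\sum_{J\supseteq I}w_J/|J|$. Multiplying by $w_I$ and summing,
$$4\,\mathbb EW\ge\mathcal E-1-\int\sum_{I\in F,\ I\ni\xi}\frac{w_I}{|I|}\log\frac{\Phi(\xi)}{\Phi_I}\,dm(\xi).$$
Along the arcs containing $\xi$, the numbers $\Phi_I$ increase to $\Phi(\xi)$ with increments $w_I/|I|$. So the inner sum is at most $\int_0^{\Phi(\xi)}\log(\Phi(\xi)/t)\,dt=\Phi(\xi)$. As $\int\Phi\,dm=1$, the claim follows.

*Step 3: concentration.* Omitting the index $j$ from all the suprema lowers $W$ by at most $\sum_Iw_IZ_{I,j}/j=1/j$. So changing $\xi_j$ changes $W$ by at most $1/j$. Apply the Efron–Stein inequality [BLM, Theorem 3.1] to the suprema over $j\le n$, and let $n\to\infty$. This gives
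$$\operatorname{Var}W\le\tfrac12\sum_j j^{-2}<1.$$
Thus $\mathbb EW\le W+2$ with probability at least $3/4$. On that event, Step 2 and $W\ge1$ give $\mathcal E\le4W+10\le14W$. Step 1 now yields $\mathcal E^{1/q}\lesssim N$. ∎

## 7. Proofs of the theorems

**Lemma 12.** Let $\alpha$ be $\nu$ or $\pi_r$. There is $\epsilon>0$, depending only on the exponents, such that $\alpha(D_{d^{(k)}})\lesssim2^{-\epsilon k}\alpha(D_d)$ for all finitely supported $d\ge0$.

*Proof.* First exclude the exceptional case. By Propositions 7 and 10, it suffices to prove the estimate for $\|\cdot\|_{a,b}$. The exponents always satisfy
$$b\le q,\qquad \frac1b<\frac1p+\frac1a.\tag{8}$$
The first inequality is read off from the statements. The second is trivial when $a=b$. In the other cases:

- in Theorem 1 with $p\le q$, the right side is $1+1/q$;
- in row 1 it is $1/2+1/q$;
- in row 2, and in row 5 with $a=u$, it is $1$, while $b>1$;
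- in row 3, $1/b<1/2\le1/p$.

Suppose $a<\infty$. By (8), we can choose $0<\sigma<\min(a,b)$ with $\epsilon:=1/p+1/a-1/\sigma>0$. Put $g_n=\sum_{|I|=2^{-n}}d_I|I|^{-1/a}1_I$. Since $\sigma\le q$, for $|J|=2^{-n}$ we have
$$d_J^{(k)}|J|^{-1/a}\le2^{-k/p}|J|^{-1/a}\Big(\sum_{I\in\mathcal D_k(J)}d_I^\sigma\Big)^{1/\sigma}=2^{-\epsilon k}\Big(\frac1{|J|}\int_Jg_{n+k}^\sigma\,dm\Big)^{1/\sigma}.$$
By the Fefferman–Stein theorem [FS], the Hardy–Littlewood maximal operator is bounded on $L^{a/\sigma}(\ell^{b/\sigma})$. Hence $\|d^{(k)}\|_{a,b}\lesssim2^{-\epsilon k}\|d\|_{a,b}$.

Suppose $a=\infty$. Since $b\le q$,
$$(d_J^{(k)})^b|J|\le2^{k(1-b/p)}\sum_{I\in\mathcal D_k(J)}d_I^b|I|.$$
Summing over $J\subseteq K$ gives the estimate with $\epsilon=1/p-1/b$, which is positive by (8).

In the exceptional case, put $w_I=d_I^q1_{\{|I|\le2^{-k}\}}$ and $v_J=\sum_{I\in\mathcal D_k(J)}w_I$. These sequences have the same sum. Let $I\in\mathcal D_k(J)$. Each $I'\supseteq I$ with $|I'|\le2^{-k}$ has a $k$-th ancestor $J'\supseteq J$, with $w_{I'}\le v_{J'}$ and $|I|/|I'|=|J|/|J'|$. Hence $w_I^*\le v_J^*$, and so $\mathcal E(v)\le\mathcal E(w)$. Using Proposition 11 twice, and then $w^{1/q}\le d$,
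$$\pi_r(D_{d^{(k)}})\approx2^{-k/p}\mathcal E(v)^{1/q}\lesssim2^{-k/p}\pi_r(D_{w^{1/q}})\le2^{-k/p}\pi_r(D_d).\qquad∎$$

**Proof of Theorems 1 and 2.** If $\mu$ is carried by finitely many boxes, Proposition 6 and Lemma 12 give $\alpha(J_\mu)\approx\alpha(D_d)$. Propositions 7, 10 and 11 then give the theorems.

In general, let $\mu_n$ be the restriction of $\mu$ to the union $E_n$ of the boxes with $|I|\ge2^{-n}$. Identify $J_{\mu_n}$ with the map $f\mapsto1_{E_n}f\in L^q(\mu)$. The quantities $\|d\|_{a,b}$ and $\mathcal E(d^q)$ for $\mu_n$ increase to those for $\mu$. For $\mathcal E$ this holds because $w_I^*$ involves only arcs containing $I$. Since $\alpha(J_{\mu_n})\le\alpha(J_\mu)$, the lower bounds follow.

Monotone convergence in the definition of $\pi_r$ gives $\pi_r(J_\mu)=\sup_n\pi_r(J_{\mu_n})$. This completes Theorem 2.

In Theorem 1 both $a$ and $b$ are finite. So if $\|d\|_{a,b}<\infty$, the truncations of $d$ converge to $d$ in $T^a_b$. The finite case, applied to $\mu_n-\mu_l$ for $n>l$, shows that $(J_{\mu_n})$ is Cauchy in nuclear norm. Its limit is $J_\mu$, since $1_{E_n}f\to f$ pointwise. This gives the upper bound. ∎

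**Proof of Theorem 3.** The map $Vh=\psi\cdot(h\circ\varphi)$ is an isometry of $L^q(\mu)$ into $L^q(m)$. If $\iota:H^q\to L^q(m)$ is the inclusion, then $\iota C=VJ_\mu$ on polynomials. So $C$ and $J_\mu$ are bounded together, and $\pi_r(C)=\pi_r(J_\mu)$.

The isometry $V$ has a left inverse of norm one: divide by $\psi$, then take the conditional expectation given $\varphi$ with respect to $|\psi|^qm$. Hence $\nu(J_\mu)\le\nu(C)$. Either property of $C$ therefore forces $\mu(\mathbb T)=0$, that is, $|\varphi|<1$ a.e.

If $q>1$, composing $VJ_\mu$ with the Riesz projection gives $\nu(C)\lesssim\nu(J_\mu)$.

If $q=1$, Theorem 1 gives $\nu(J_\mu)\approx\|d\|_1\approx\int(1-|z|)^{-1/p}d\mu(z)$. Put $K_w(z)=(1-\bar wz)^{-4}$. The weighted Bergman reproducing formula gives
$$Cf=3\int_{\mathbb D}f(w)\,CK_w\,(1-|w|^2)^2\,dA(w).$$
Evaluation at $w$ has norm $(1-|w|^2)^{-1/p}$ on $H^p$, and $\|CK_w\|_{H^1}=\int|K_w|\,d\mu$. We integrate the nuclear norms of these rank-one operators into $H^1$ and use the Forelli–Rudin estimate [Zh, Lemma 3.10]:
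$$\nu(C)\le3\iint\frac{(1-|w|^2)^{2-1/p}}{|1-\bar wz|^4}\,dA(w)\,d\mu(z)\lesssim\int\frac{d\mu(z)}{(1-|z|)^{1/p}}\approx\nu(J_\mu).\qquad∎$$
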